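# Beyond inductive inequalities: canonicity and correspondence for anchored inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie and Palmigiano proved that inductive inequalities of normal lattice expansions are canonical and elementary. We extend their theorem to a larger decidable class, the *anchored* inequalities. These are canonical, and their logics are complete for effectively computable elementary classes of frames. In every signature they axiomatize continuum many varieties that cannot be axiomatized by inequalities on which ALBA succeeds. We also settle, negatively, the example that Conradie and Palmigiano left open.

## 1. Introduction

### Previous results

Conradie and Palmigiano [CP] proved that every inductive inequality of normal lattice expansions (LEs) is canonical and has a computable first-order correspondent on RS-frames. The same holds for every inequality on which their algorithm ALBA succeeds pivotally.

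Later work carried this theorem to constructive canonical extensions [CP20], fixed point logics [CCPZ] and slanted algebras [DP]. Hartonas [Ha] obtains correspondents through a translation into sorted modal logic. To my knowledge, the inductive class is still the largest syntactic class, uniform in the signature, known to give canonicity and completeness for an elementary class of frames.

There are also results of other kinds.

- Finitely generated varieties are canonical [GH]. So are varieties generated by ultraproduct-closed classes of frames [Go]. These criteria are semantic.
- Preservation theorems for other completions appear in [BDGM] and [SW].
- On *finite* lattices, particular families of non-inductive identities have been characterized by conditions on join-irreducibles. This was done by Nation [N], by Santocanale [S], whose identities are indexed by trees, and by Frittella, Palmigiano and Santocanale [FPS].

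### New results

As observed in [CP, §6], ALBA uses only that the irreducible elements generate the lattice. We add a rule, *cancellation*, which uses irreducibility and minimality. It defines the *anchored* inequalities and the subclass of *simply anchored* ones (§3).

**Theorem A.** The class of anchored inequalities is decidable and contains all inductive inequalities. Let $\iota$ be anchored.

1. $\iota$ is canonical.
2. One can compute first-order sentences $\mathrm{Fd}_\iota$ and $\mathrm{Cor}_\iota$ with the following properties. The sentence $\mathrm{Fd}_\iota$ holds in the frames of all canonical extensions and all finite LEs. On every RS-frame satisfying $\mathrm{Fd}_\iota$, the inequality $\iota$ is valid if and only if $\mathrm{Cor}_\iota$ holds.
3. If $\iota$ is inductive or simply anchored, this equivalence holds on all RS-frames.

Applying this to the Lindenbaum algebra shows that every logic with anchored axioms is sound and complete for an elementary class of RS-frames.

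**Theorem B.** The following hold in every signature.

1. Huhn's $n$-distributive laws
$$H_n:\qquad x\wedge\bigvee_{i=0}^n y_i\ \le\ \bigvee_{i=0}^n\Big(x\wedge\bigvee_{k\ne i}y_k\Big)\qquad(n\ge1)$$
are simply anchored and define pairwise distinct varieties.
2. There is a family of $2^{\aleph_0}$ varieties axiomatized by anchored inequalities.
3. No variety in (1) or (2) can be axiomatized by inequalities on which ALBA succeeds. In particular, none has an inductive axiomatization.

Non-distributive ALBA fails on some Sahlqvist inequalities of distributive modal logic [GNV]. The new class accounts for all of these, without additional connectives.

**Theorem C.** Every inequality that is Sahlqvist in the distributive sense is effectively equivalent, over distributive LEs, to finitely many anchored inequalities.

The last theorem gives two limits. Its first part answers the question at the end of [CP, §5]. Its second part shows that the restriction in Theorem A(2) cannot be removed.

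**Theorem D.**

1. The inequality $\Diamond(\Diamond p\wedge\Diamond q)\le\Diamond\Box(p\wedge q)$ is neither canonical for LEs nor elementary on RS-frames.
2. Some anchored inequality is not elementary, even on the frames of completely distributive perfect LEs.

By D(2), Theorem A also goes beyond the inductive inequalities of the distributive theory [CP12].

The least-valuation and compactness arguments below are the usual ones of Sahlqvist theory, in the algebraic form of [CP]. Minimal witnesses are familiar from maximal filter–ideal pairs [GH, CGH], arrow relations [GW] and tight covers [N, SW]. The new ingredients are the cancellation rule and the proof that it preserves canonicity.

## 2. Notation

A *sign* is $+$ or $-$. A superscript $s$ on $\le,<,\wedge,\vee,\bot,\top$ denotes the usual notion if $s=+$ and its order dual if $s=-$. We speak accordingly of $s$-joins and $s$-meets. Terms are taken modulo associativity and commutativity of $\wedge$ and $\vee$.

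Each non-lattice connective $h$ has a sign $s_h$ and an order type $(e_1,\dots,e_n)$ of signs. In the notation of [CP], $s_h=+$ for $h\in\mathcal F$ and $s_h=-$ for $h\in\mathcal G$. An *LE* is a bounded lattice on which each $h$ sends finite $s_he_i$-joins in its $i$th argument to $s_h$-joins.

Let $J^+$ and $J^-$ be the sets of completely join-irreducible and completely meet-irreducible elements. An LE is *perfect* if it is complete, each $J^s$ is $s$-join-dense, and the preservation above holds for arbitrary joins.

The *RS-frame* of a perfect LE is the two-sorted structure $(J^+,J^-,\le)$ with the relations $h(\bar z)\le^{s_h}w$, where $z_i\in J^{s_he_i}$ and $w\in J^{-s_h}$. Validity on the frame means validity in the algebra. Consider terms built from irreducibles by lattice operations, connectives and residuals. Inequalities between such terms are effectively first-order expressible in the frame, by the standard translation [CP, §2].

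In the *signed term* $st$ the root has sign $s$. Lattice nodes pass their sign to their arguments. The $i$th argument of an $h$-node of sign $r$ has sign $re_i$. Thus raising an occurrence of sign $r$ in the order $\le^r$ raises $t$ in the order $\le^s$.

A non-leaf node of sign $r$ is

- *skeletal* if it is a connective $h$ with $s_h=r$;
- *splitting* if it is $\vee^r$;
- *PIA* if it is $\wedge^r$ or a connective $h$ with $s_h=-r$.

The Skeleton nodes of [CP] are the skeletal and the splitting nodes.

A statement $\alpha\not\le\beta$ is signed as $+\alpha,-\beta$. An input inequality $\varphi\le\psi$ is signed like its negation. Given an assignment $\varepsilon$ of signs to variables, an occurrence of $p$ is *critical* if its sign is $\varepsilon(p)$.

## 3. Anchored inequalities

A *point* of sign $s$ is a symbol ranging over $J^s$. We write $j$ for positive points and $m$ for negative ones.

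A *bound* is a statement $z\le^s t$, where $z$ is a point of sign $s$ and $t$ is a term without points. It is signed as $st$.

A *goal* is a statement $\varphi\not\le\psi$ or $w\not\le^s\delta$. Here $w$ is a point of sign $s$, and $\varphi,\psi,\delta$ are terms without points.

**Opening a goal.** Write the goal as $D[t_1,\dots,t_n]$, where $D$ consists only of skeletal nodes, $n$ holes each used once, and the point $w$ if there is one. Let $s_i$ be the sign of $t_i$, and choose fresh points $z_i$ of sign $s_i$. The opening produces

- the *gap* $D[z_1,\dots,z_n]$, called the *home* of $z_1,\dots,z_n$;
- the bounds $z_i\le^{s_i}t$, for each $i$ and each $\wedge^{s_i}$-conjunct $t$ of $t_i$.

This is ALBA's approximation step, followed by the decomposition of conjunctions. A *system* is a finite set of gaps and bounds.

**Cancellation.** Suppose a system contains

- a gap $w\not\le^s\rho(z_1,\dots,z_n)$ that is the home of $z_1,\dots,z_n$;
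- bounds $z_k\le^{s_k}x_k$ for $k=1,\dots,n$, where the $x_k$ are variables;
- a bound
$$w\le^s\rho(x_1,\dots,x_i\wedge^{s_i}\delta,\dots,x_n).\tag{B}$$

Then we may delete (B) and add an opening of the goal $z_i\not\le^{s_i}\delta$.

We call $x_k$ an *anchor*, $z_k$ its point, and $z_k\le^{s_k}x_k$ its *anchor bound*. We call the point $z_i$ *marked*.

The context $\rho$ may be a single hole. For example, given $j\not\le m$ and $j\le x$, the bound $x\wedge\delta\le m$ is replaced by an opening of $j\not\le\delta$.

A *derivation* for $\varphi\le\psi$ is a sequence of systems $S_1,\dots,S_N$. The system $S_1$ is an opening of $\varphi\not\le\psi$, and each later system comes from its predecessor by one cancellation. The derivation is *successful* if the following hold for some $\varepsilon$ and some strict partial order $\prec$ on the variables.

**(S1)** In each anchor bound $z\le^s x$, the occurrence of $x$ is critical, and it is the only critical occurrence of $x$ in $S_N$.

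**(S2)** All nodes above a critical occurrence of a variable $p$ in $S_N$ are PIA. At each non-lattice connective above it, the other arguments contain no critical occurrences and only variables $q\prec p$.

Suppose a splitting node $t_1\vee^r t_2$ of an inequality has only skeletal nodes above it. Then the inequality is equivalent, in every LE, to the two inequalities obtained by replacing that subterm by $t_1$ and by $t_2$. Call this replacement a *split*.

**Definition.** An inequality is *anchored* if zero or more splits turn it into inequalities that all have successful derivations.

It is *simply anchored* if, up to order duality, it has the form
$$x\wedge\chi\le(x\wedge\delta_1)\vee\dots\vee(x\wedge\delta_n)$$
and has a successful derivation of the following kind. The first gap is $j\not\le m$, and the cancelled bounds are exactly the bounds $x\wedge\delta_i\le m$, with anchor $x$.

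Splits shorten inequalities, and cancellations reduce the number of variable occurrences. Each step involves finitely many choices. Hence the class is decidable.

An inductive inequality is anchored. Split it exhaustively, and open each resulting inequality with $D$ as large as possible. No cancellation is used, so (S1) is vacuous. Condition (S2) is the condition imposed on PIA parts in [CP, §3].

**Example.** Consider
$$\Diamond\big(x\wedge(y\vee\Diamond p)\wedge(y\vee\Diamond q)\big)\le\Diamond(x\wedge y)\vee\Diamond\Box(p\wedge q).$$
Open it with the gap $\Diamond j\not\le m$. Cancel $\Diamond(x\wedge y)\le m$ to get $j\not\le m'$ and $y\le m'$. Cancel $j\le y\vee\Diamond p$ and $j\le y\vee\Diamond q$ to get gaps $\Diamond j_1\not\le m'$ and $\Diamond j_2\not\le m'$. The final bounds are
$$j\le x,\quad y\le m',\quad j_1\le p,\quad j_2\le q,\quad \Diamond\Box(p\wedge q)\le m.$$
The derivation is successful with $\varepsilon(y)=-$ and all other signs positive.

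Uniqueness in (S1) is essential. The modular law
$$x\wedge(y\vee(x\wedge p))\le(x\wedge y)\vee p$$
has a derivation with two cancellations that meets every other requirement. Modularity is not canonical [H].

## 4. Correspondence

Splits preserve validity, so it suffices to prove Theorem A for an inequality $\iota$ with a fixed successful derivation $S_1,\dots,S_N$. In this section we work in a perfect LE.

Skeletal connectives preserve signed joins. So gaps have the following property, for each hole of sign $s$.

> **(G)** A true gap stays true when the entry in the hole is raised in $\le^s$. If it is true with entry $\bigvee^sX$, then it is true with some entry from $X$.

Given values for the points, call a point $z$ of sign $s$ *tight* if its home is true but becomes false when $z$ is replaced by any $a<^sz$. By (G) it suffices to test $a\in J^s$. Hence tightness is first-order.

Let $\mathrm{Fd}_\iota$ be the sentence saying:

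> Whenever the home of a marked point $z$ of sign $s$ is true, $z$ can be made tight by lowering it in $(J^s,\le^s)$, leaving the other points fixed.

This holds in finite LEs, and it is vacuous if there are no cancellations. For gaps without connectives it follows from the double foundedness of [GW].

**Lemma 1.**

(a) Suppose that $\mathrm{Fd}_\iota$ holds and that the valuation $v$ refutes $\iota$. Then the points can be given values such that all marked points are tight and $v$ satisfies every $S_k$.

(b) The gap and bounds produced by an opening imply its goal.

(c) In a cancellation, suppose that $z_i$ is tight and that $v(x_k)=z_k$ for all $k$. If the new goal holds under $v$, then so does (B).

*Proof.* Part (b) is immediate from (G).

For (a), follow the derivation. Suppose a goal $D[t_1,\dots,t_n]$ is true under $v$. By (G) and density, we can replace the values $t_i(v)$ one at a time by points $z_i\le^{s_i}t_i(v)$, keeping $D$ true. Next use $\mathrm{Fd}_\iota$ to make tight, one at a time, those $z_i$ that are marked anywhere in the derivation. By (G), lowering one point while keeping the gap true does not destroy the tightness of another. All the new bounds hold.

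It remains to see that the goal created by a cancellation is true. If $z_i\le^{s_i}\delta(v)$, then each argument of $\rho$ in (B) is $\le^{s_k}$-above the corresponding $z_k$. By (G), the gap is true with these arguments. This contradicts (B).

For (c), the goal gives $z_i\wedge^{s_i}\delta(v)<^{s_i}z_i$. By tightness, the gap is false with this element in place of $z_i$. That is exactly (B). ∎

**Lemma 2.** For given values of the points, there is a valuation $\mu$ with the following properties.

- Its values are given by computable terms in the points, with residuals allowed.
- It sends each anchor to its point.
- If some valuation satisfies the bounds of $S_N$, then $\mu$ does.

*Proof.* Write $v\sqsubseteq v'$ if $v(p)\le^{\varepsilon(p)}v'(p)$ for all $p$. If $rt$ has no critical occurrence, then
$$v\sqsubseteq v'\quad\Longrightarrow\quad t(v')\le^r t(v).\tag{1}$$

Starting from the bounds, rewrite each inequality $\alpha\le^r t$ as long as $t$ contains a critical occurrence and is not a variable. By (S2) there are two cases.

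- If $t=t_1\wedge^r t_2$, replace it by $\alpha\le^r t_1$ and $\alpha\le^r t_2$.
- Otherwise $t=h(\gamma_1,\dots,t',\dots,\gamma_n)$ with $s_h=-r$, and only $t'$ contains critical occurrences. Let $r'$ be the sign of $t'$. In this argument $h$ sends $r'$-meets to $r$-meets. So there is a $\le^{r'}$-least $u$ with $\alpha\le^r h(\gamma_1,\dots,u,\dots,\gamma_n)$. Call this *residual* $\alpha'$, and replace the inequality by $\alpha'\le^{r'}t'$.

Both steps are equivalences. By (1) and induction, in each inequality $\alpha\le^r t$ obtained, $\alpha$ is monotone from $\sqsubseteq$ to $\le^r$. At the end we have inequalities of two kinds:

(i) $\alpha\le^{\varepsilon(p)}p$, where $\alpha$ involves only variables $q\prec p$;

(ii) $\alpha\le^r t$, where $t$ has no critical occurrence.

By recursion on $\prec$, let $\mu(p)$ be the $\varepsilon(p)$-join of the values $\alpha(\mu)$ over the inequalities of kind (i) for $p$. Then $\mu$ satisfies (i). By (S1), it sends anchors to their points.

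If $v$ satisfies the bounds, induction on $\prec$ gives $\mu\sqsubseteq v$. For an inequality of kind (ii) we then have
$$\alpha(\mu)\le^r\alpha(v)\le^r t(v)\le^r t(\mu).\qquad∎$$

Let $\mathrm{Cor}_\iota$ be the standard translation of:

> There are no values of the points for which all marked points are tight and $\mu$ satisfies $S_N$.

**Proof of the equivalences in Theorem A(2) and A(3).** Suppose $\mathrm{Cor}_\iota$ fails. By Lemma 1(b) and (c), $\mu$ satisfies $S_{N-1},\dots,S_1$ in turn, and so refutes $\iota$. Conversely, if $\iota$ fails and $\mathrm{Fd}_\iota$ holds, then $\mathrm{Cor}_\iota$ fails by Lemmas 1(a) and 2. For inductive $\iota$, the sentence $\mathrm{Fd}_\iota$ is vacuous.

Now let $\iota$ be simply anchored and refuted by $v$ in an arbitrary perfect LE. Choose $j\in J^+$ below the left side and not below the right side. Then $j\not\le\delta_i(v)$ for every $i$. Use (G) to choose points for the openings of these goals. None of these new points is marked.

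The point $m$ occurs in $S_N$ only in the gap $j\not\le m$. Since $j_*=\bigvee\{a:a<j\}$ is strictly below $j$, we can choose $m\in J^-$ with $j_*\le m$ and $j\not\le m$. Then $j$ is tight and $v$ satisfies $S_N$. By Lemma 2, $\mathrm{Cor}_\iota$ fails. ∎

## 5. Canonicity

Fix an LE $A$. Let $K^s$ be the set of $s$-meets in $A^\delta$ of subsets of $A$. We use the following standard facts ([GH]; [CP, §1]).

- $A^\delta$ is a perfect LE with $A$ as a subalgebra, and $J^s\subseteq K^s$.
- $K^s$ is closed under arbitrary $s$-meets and finite $s$-joins, and $K^+\cap K^-=A$.
- *Compactness.* If $X\subseteq K^s$, $Y\subseteq K^{-s}$ and $\bigwedge^sX\le^s\bigvee^sY$, then the same holds for some finite subsets of $X$ and $Y$.
- If $s_h=-r$ and $o_i\in K^{-re_i}$ for all $i$, then
$$h(\bar o)=\bigvee\nolimits^r\{h(\bar a):a_i\in A,\ a_i\le^{re_i}o_i\}.\tag{2}$$

Call a valuation $v$ into $A^\delta$ *open for* $rt$ if $v(q)\in K^{-r'}$ whenever $q$ has an occurrence of sign $r'$ in $rt$.

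**Lemma 3.** Let $v$ be open for $rt$. Let $I$ be the set of valuations $v'$ into $A$ such that $v'(q)\le^{r'}v(q)$ whenever $q$ has an occurrence of sign $r'$ in $rt$. Then $t(v)$ is the directed $r$-join of the elements $t(v')$, $v'\in I$. In particular, $t(v)\in K^{-r}$.

*Proof.* A variable occurring with both signs has its value in $A$, and this value is fixed throughout $I$. A variable occurring only with sign $r'$ ranges over an ideal of $(A,\le^{r'})$. So $I$ is nonempty and directed.

We prove the assertion for all subterms, with their inherited signs, by induction. It holds for variables and constants. Skeletal and splitting nodes preserve the relevant directed joins.

Consider $u=u_1\wedge^{r'}u_2$ of sign $r'$. If $c\in K^{r'}$ and $c\le^{r'}u(v)$, then compactness and directedness give $c\le^{r'}u(v')$ for some $v'\in I$. The assertion follows because $K^{r'}$ is $r'$-join-dense.

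For a PIA connective, use (2). By compactness and directedness, each tuple $\bar a$ in (2) is dominated, in the signed orders, by the values of the arguments at a single $v'\in I$. ∎

**Lemma 4.** Let $v$ be open for $rt$, let $c\in K^r$, and suppose $c\le^r t(v)$. If $v(p)\in K^s$, there is $a\in A$ with $v(p)\le^s a$ such that
$$c\le^r t(v[p:=b])\qquad\text{whenever } v(p)\le^s b\le^s a.$$

*Proof.* This is trivial if $v(p)\in A$ or if $p$ does not occur in $t$. Otherwise all occurrences of $p$ have sign $-s$. By Lemma 3 and compactness, $c\le^r t(v')$ for some $v'\in I$. Put $a=v'(p)$. For $b$ as stated, monotonicity gives $t(v')\le^r t(v[p:=b])$. ∎

**Lemma 5.** Let $t=h(\gamma_1,\dots,t',\dots,\gamma_n)$ with $s_h=-r$, and let $t'$ have sign $r'$ in $rt$. Suppose that $c\in K^r$ and that $v$ is open for each $\gamma_k$ with its inherited sign. Then the $\le^{r'}$-least $c'$ with $c\le^r h(\gamma_1(v),\dots,c',\dots,\gamma_n(v))$ belongs to $K^{r'}$.

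Consequently, in $A^\delta$ we have $\mu(p)\in K^{\varepsilon(p)}$ for all $p$.

*Proof.* Let $o\in K^{-r'}$ with $c'\le^{r'}o$. Replace $t'$ by a fresh variable with value $o$, and apply Lemma 4 to that variable. This gives $a\in A$ with $c'\le^{r'}a\le^{r'}o$. Since $c'$ is the $r'$-meet of all such $o$, it belongs to $K^{r'}$.

The last assertion follows by induction on $\prec$. The side arguments used to define $\mu(p)$ contain only non-critical occurrences of variables $q\prec p$, so $\mu$ is open for them. Hence $\mu(p)$ is a finite $\varepsilon(p)$-join of elements of $K^{\varepsilon(p)}$. ∎

**Lemma 6.** The frame of $A^\delta$ satisfies $\mathrm{Fd}_\iota$.

*Proof.* Let $D[z]$ be a true gap, where $z$ has sign $s$ and the other points are fixed. Put
$$Z=\{k\in K^s: k\le^s z\text{ and }D[k]\}.$$
Let $k$ be the $s$-meet of a nonempty chain in $Z$. We show that $D[k]$ holds.

Write the gap as $c\not\le^r t$, with $z$ on the side $t$, and treat its points as variables. A point of sign $s'$ occurs with sign $s'$ in the gap and has its value in $K^{s'}$. So the assignment, with $k$ in place of $z$, is open for $rt$ and for $(-r)c$. By Lemma 3, $c\in K^r$.

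If $D[k]$ were false, Lemma 4 would give $a\in A$ with $k\le^s a$ and $D[a]$ false. By compactness, some member of the chain is $\le^s a$. This contradicts (G).

By Zorn's lemma, $Z$ has a $\le^s$-minimal element $k_0$. Suppose $u\le^s k_0$ and $D[u]$ holds. By (G), some element of $J^s\cap Z$ is $\le^s u$, and by minimality that element is $k_0$. Hence $u=k_0$. Taking $u=k_0$ also shows that $k_0\in J^s$. So $k_0$ is a tight value for $z$. ∎

This completes the proof of Theorem A(2).

**Proof of Theorem A(1).** Suppose $\iota$ fails in $A^\delta$. By Lemmas 6, 1(a) and 2, we can fix values of the points such that all marked points are tight and $\mu$ satisfies $S_N$. These values will not change, so all gaps stay true. We move the values of the variables into $A$, one at a time.

Call a valuation $v$ *closed* if $v(p)\in K^{\varepsilon(p)}$ for all $p$. By Lemma 5, $\mu$ is closed. Moving a value into $A$ preserves closedness.

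Call an inequality that is true under $v$ *stable at $p$* if there is $a\in A$ with $v(p)\le^{\varepsilon(p)}a$ such that the inequality stays true for every value of $p$ between $v(p)$ and $a$. Finitely many stable inequalities have a common such $a$, namely the $\varepsilon(p)$-meet of their witnesses. Lemma 4 gives:

> **(∗)** Let $v$ be closed, let $c\in K^r$, and suppose $c\le^r t(v)$. If every variable with a critical occurrence in $rt$ has its value in $A$, then this inequality is stable at every variable.

*Step 1: the variables that are not anchors.* Treat these in an order in which $\prec$-larger variables come first. Let $p$ be the next one, and let $v$ be the current closed valuation, which satisfies $S_N$. It suffices to show that every bound of $S_N$ is stable at $p$.

We prove stability for every true inequality $c\le^r t$, where $c\in K^r$ and $t$ is a subterm of sign $r$ of a bound of $S_N$. The proof is by induction on $t$.

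If $t$ has no critical occurrence, use (∗). If $t$ is a critical variable, stability is immediate. If $t=t_1\wedge^r t_2$, use the induction hypothesis.

Otherwise, by (S2), $t=h(\gamma_1,\dots,t',\dots,\gamma_n)$ is PIA and all its critical occurrences lie in $t'$. There are two cases.

- Suppose $p$ occurs in some $\gamma_k$. Every variable with a critical occurrence in $t$ is then $\succ p$ by (S2), and is not an anchor by (S1). Its value is therefore already in $A$, and (∗) applies.
- Suppose $p$ occurs in no $\gamma_k$. By Lemma 5, the inequality is equivalent to $c'\le^{r'}t'$, where $c'\in K^{r'}$ does not depend on the value of $p$. Use the induction hypothesis.

*Step 2: the anchors.* Consider the statement

> $(I_k)$ Some valuation satisfies $S_k$, sends each anchor whose point occurs in $S_k$ to that point, and sends all other variables into $A$.

Step 1 proves $(I_N)$. Assume $(I_k)$.

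A cancellation preserves the signs of the occurrences it keeps. It erases only the displayed occurrences of the anchors in (B), and these are not critical. So a critical occurrence in a bound of $S_k$ survives to $S_N$, either in the same bound or in a bound on a point created later. By (S1), an anchor whose point occurs in $S_k$ therefore has no critical occurrence in $S_k$ outside its anchor bound.

It follows that (∗) applies to every bound of $S_k$ other than the anchor bounds. The anchor bounds are trivially stable. We can thus move into $A$, one at a time, the anchors whose points were created in forming $S_k$, while keeping $S_k$ true. By Lemma 1(b), the goal opened in forming $S_k$ holds.

If $k>1$, the anchors used in the cancellation from $S_{k-1}$ to $S_k$ have their points in $S_{k-1}$. They have not been moved. By Lemma 1(c), the deleted bound holds. This proves $(I_{k-1})$.

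If $k=1$, all values now lie in $A$, and the initial goal holds. Hence $\iota$ fails in $A$. ∎

## 6. Proof of Theorem B

For a bounded lattice $L$, let $L^0$ be the LE in which each connective $h$ is constantly $\bot^{s_h}$. Its residuals are also constant, with value $\bot$ or $\top$.

**Lemma 7.** If ALBA succeeds on $\iota$ and $\iota$ holds in $\mathbf 2^0$, then $\iota$ holds in $L^0$ for every finite lattice $L$.

*Proof.* We use the description of ALBA in [CP, §4]. Preprocessing preserves validity in every LE, so we may consider a single preprocessed inequality. ALBA turns it into a quasi-inequality $S\Rightarrow\sigma\le\tau$ without propositional variables.

Points are introduced only by approximation rules. Such a rule replaces a point-free subterm of the conclusion, with only skeletal nodes above it, by a fresh point. No other rule changes the conclusion. So every point introduced occurs in $\sigma\le\tau$.

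Suppose the input fails in $L^0$. By the correctness of ALBA, the output fails for some values of the points. If $\sigma$ had a skeletal root, its value would be $\bot$. If $\tau$ had one, its value would be $\top$. Both are impossible, so there are at most two points. Their values generate a distributive bounded sublattice $M$ of $L$, which is closed under all connectives and residuals.

Now undo the run, keeping the quasi-inequality false. An Ackermann step is undone by giving the eliminated variable the value of the term substituted for it; any other variable not yet assigned receives $\bot$. The other steps require no new values. All values lie in $M$, so the input fails in $M^0$. Since $M^0$ embeds in a power of $\mathbf 2^0$, the input fails in $\mathbf 2^0$. ∎

Thus B(3) holds for any variety that contains $\mathbf 2^0$ and omits some finite $L^0$.

### Huhn's laws

Open $H_n$ with $j\not\le m$, and cancel each bound on $m$ using the anchor $x$. The new gaps are $j\not\le m_i$. The final bounds are
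$$j\le x,\qquad j\le\bigvee_k y_k,\qquad y_k\le m_i\quad(k\ne i).$$
This is successful with $\varepsilon(x)=+$ and $\varepsilon(y_k)=-$. So $H_n$ is simply anchored. It is therefore canonical, and on all RS-frames it corresponds to
$$\forall j\,\forall m_0\dots m_n\ \Big(j\le\bigvee_k\bigwedge_{i\ne k}m_i\ \Longrightarrow\ j\le m_i\text{ for some }i\Big).$$

The law holds in $\mathbf 2$. Let $L$ be $\mathbf 2^{n+1}$ with one new element, comparable only with $\bot$ and $\top$. Then $H_n$ fails in $L$: take $x$ to be the new element and the $y_i$ to be the old atoms.

For $k>n$, the law $H_k$ holds in $L$. Indeed, $L$ has length $n+1$, so every join of $k+1$ elements has a redundant member. This proves B(1), and B(3) for these varieties.

### Continuum many varieties

Let $T$ be a finite tree whose vertices have signs, with opposite signs on adjacent vertices. Fix an edge $\{a,b\}$ with $a$ positive. Orient all other edges away from it, which defines the children of each vertex.

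Take a variable $x_u$ for each vertex $u$. For $u$ of sign $s$, define $P_u$ recursively as the $s$-meet of the following terms:

- $x_u$;
- $x_w$, for each vertex $w$ of sign $-s$ not adjacent to $u$;
- $x_c\vee^sP_d$, whenever $d$ is a child of $c$, and either $c$ is a child of $u$ or $\{u,c\}=\{a,b\}$.

Let $\iota_T$ be the inequality $P_a\le P_b$.

Open it with $z_a\not\le z_b$. Successively cancel each bound $z_u\le^s x_c\vee^sP_d$, opening the new goal with the gap $z_c\not\le^{-s}z_d$. This creates one point for each vertex and one gap for each edge.

The final bounds are $z_u\le^s x_u$, and $z_u\le^s x_w$ for non-adjacent $u,w$ of opposite signs. The derivation is successful when $\varepsilon(x_u)$ is the sign of $u$, and then $\mu(x_u)=z_u$.

Hence $\iota_T$ fails in a finite lattice exactly when there is a sign-preserving map $u\mapsto z_u$ into its irreducibles, with marked points tight, such that
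$$z_u\not\le z_w\iff u\text{ is adjacent to }w\qquad(u\text{ positive},\ w\text{ negative}).\tag{3}$$

For $n\ge1$, let $T_n$ be a path of length $2n$ with positive ends, with two further paths of length two attached at each end. Let $G_n$ be obtained by adding, at each end, a new vertex adjacent to the two leaves there. So $G_n$ consists of two hexagons joined by a path of length $2n$.

Let $L_n$ be the concept lattice of the non-adjacency relation between the positive and the negative vertices of $G_n$. The graph $G_n$ has minimum degree two and no 4-cycle. Hence no vertex has its neighbourhood contained in that of another.

It follows that the join-irreducibles of $L_n$ are atoms, one for each positive vertex. Likewise the meet-irreducibles are coatoms, one for each negative vertex. The relation $\not\le$ between them is adjacency, and tightness is automatic.

So $\iota_{T_k}$ fails in $L_n$ if and only if some sign-preserving map $T_k\to G_n$ preserves adjacency and non-adjacency. For $k=n$, the inclusion is such a map.

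Conversely, any such map is injective, because distinct vertices of $T_k$ have distinct neighbourhoods. It therefore sends the two vertices of degree three to those of $G_n$. It sends the path between them to the unique path between those in $G_n$. Hence $k=n$.

We have shown that
$$L_n\models\iota_{T_k}\iff k\ne n.$$
The same injectivity argument shows that every $\iota_{T_k}$ holds in $\mathbf 2$.

For nonempty $X\subseteq\{1,2,\dots\}$, the variety axiomatized by $\{\iota_{T_k}:k\in X\}$ contains $\mathbf 2^0$. It contains $L_n^0$ exactly when $n\notin X$. With Lemma 7, this proves B(2) and B(3). ∎

## 7. Proof of Theorem C

An inequality is Sahlqvist in the distributive sense if the following holds for some $\varepsilon$ ([GNV]; [CP, §3.2]). Read from the root, each critical branch consists of skeletal and lattice nodes, followed by PIA nodes that are unary or are lattice nodes.

Over distributive LEs we may split at any splitting node that has above it only skeletal nodes and PIA lattice nodes. Do so exhaustively, and let $\varphi\le\psi$ be one of the results.

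Starting from $+\varphi$ and $-\psi$, recursively write a subterm occurrence $t$ of sign $s$ as
$$t=\pi_t\wedge^s\bigwedge\nolimits^s_i h_i(t_{i1},\dots,t_{in_i}).$$
Here the $h_i(\dots)$ are the $\wedge^s$-conjuncts with a skeletal root, and $\pi_t$ is the $s$-meet of the others. The conjuncts of $\pi_t$ satisfy (S2). Let $s_{ik}$ be the sign of $t_{ik}$.

With fresh variables $x_t,y_t$, define
$$t^\sharp=x_t\wedge^s\pi_t\wedge^s\bigwedge\nolimits^s_i\big(y_t\vee^s h_i(t_{i1}^\sharp,\dots,t_{in_i}^\sharp)\big),$$
$$t^\flat=y_t\vee^s\bigvee\nolimits^s_{i,k}h_i\big(x_{t_{i1}},\dots,x_{t_{ik}}\wedge^{s_{ik}}t_{ik}^\flat,\dots,x_{t_{in_i}}\big).$$
Let $\iota'$ be the inequality
$$\varphi^\sharp\wedge(x_\psi\vee\psi^\flat)\ \le\ \psi^\sharp\vee(x_\varphi\wedge\varphi^\flat).$$

*The inequality $\iota'$ is anchored.* Open it with $z_\varphi\not\le z_\psi$. For $t=\varphi,\psi$ we now have the bounds coming from $z_t\le^s t^\sharp$, and a cancellation with goal $z_t\not\le^s t^\flat$ is available.

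Whenever this is the situation for $t$, perform that cancellation and open the goal with a gap $z_t\not\le^s w_t$. This produces, among others, the bound $w_t\le^{-s}y_t$. For each $i$, cancel $z_t\le^s y_t\vee^s h_i(\dots)$ and open with the gap
$$w_t\not\le^{-s}h_i(z_{t_{i1}},\dots,z_{t_{in_i}}).$$
The bounds coming from $t^\flat$ now put each $t_{ik}$ in the same situation.

The final bounds are $z_t\le^s x_t$, $w_t\le^{-s}y_t$, and those coming from $z_t\le^s\pi_t$. The derivation is successful with $\varepsilon(x_t)=s$ and $\varepsilon(y_t)=-s$.

*The inequality $\iota'$ implies $\varphi\le\psi$.* Substitute $\top^s$ for $x_t$ and $\bot^s$ for $y_t$. Then $t^\sharp$ becomes $t$. By normality, $t^\flat$ becomes $\bot^s$. So $\iota'$ becomes $\varphi\le\psi$.

*The converse holds over distributive LEs.* Let $v$ refute $\iota'$ in a distributive $A$. Then $A^\delta$ is distributive, and Lemmas 6 and 1(a) supply values for the points. We show by induction on $t$ that $z_t\le^s t(v)$.

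We have $z_t\le^s\pi_t(v)$. Fix $i$ and put $u=h_i(z_{t_{i1}},\dots,z_{t_{in_i}})$. The gap gives $u\not\le^s w_t$, and $w_t$ is tight. Hence $z_t\le^s w_t\vee^s u$. Since $z_t\not\le^s w_t$, distributivity and irreducibility give $z_t\le^s u$. By induction, $u\le^s h_i(t_{i1},\dots,t_{in_i})(v)$. This proves the claim.

Since $z_\varphi\not\le z_\psi$, the valuation $v$ refutes $\varphi\le\psi$. ∎

## 8. Proof of Theorem D

### Part 1

For $n\in\omega$, let $P_n=\mathcal P([0,n])^2$, with intervals taken in the integers. Let $U_n$ be the upset generated by the pairs
$$([k,n],[0,k])\quad\text{and}\quad([0,k],[k,n])\qquad(k\le n).$$
Any two members of $U_n$ have nonzero meet. For generators of different kinds, with indices $k$ and $l$, this is because $k\le l$ or $l\le k$.

The set
$$Q_n=\{(c,e)\in P_n\times\mathbf 2: c\in U_n\Rightarrow e=1\}$$
is closed under meets, and so is a lattice. Let $f(c)$ be its least element with first coordinate $c$. The map $f$ is left adjoint to the projection, so it preserves joins. Moreover,
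$$c\wedge c'=0\quad\Longrightarrow\quad f(c)\wedge f(c')=0.\tag{4}$$

On $A_n=P_n\times Q_n\times\mathbf 2$, let $\Box$ be the identity, and put
$$\Diamond(c,d,e)=(0,f(c),e'),\qquad e'=1\iff(c,d)\ne(0,0).$$
Interpret any other connectives as in $L^0$.

Let $p,q$ have first coordinates $c,c'$. Then $\Diamond(\Diamond p\wedge\Diamond q)$ is $(0,0,1)$ if $f(c)\wedge f(c')\ne0$, and is $0$ otherwise. By (4), it lies below $\Diamond\Box(p\wedge q)$. So the inequality holds in every $A_n$.

Put $\theta=(0,(0,1),0)$. Then $\Diamond\theta\ne0$, and $\theta\le\Diamond(c,0,0)$ for all $c\in U_n$.

Let $A$ be a nonprincipal ultraproduct of the $A_n$, and let $F$ be the corresponding ultraproduct of their frames. The inequality holds in $A$. Let $C$ be either $A^\delta$ or the perfect LE of $F$. We refute the inequality in $C$. This shows that it is not canonical and that its class of frames is not closed under ultraproducts.

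In the second case, Łoś's theorem shows that $A$ is a subalgebra of $C$ containing $J^+$ and $J^-$. So the lattice $C$ is the MacNeille completion of $A$. Both completions commute with finite products of bounded lattices and preserve Boolean algebras. In either case, then, the first factor of $C$ is a complete Boolean algebra. We identify its elements $c$ with $(c,0,0)$.

Let $a_k,b_k\in A$ be represented, for $n\ge k$, by $([k,n],\varnothing)$ and $(\varnothing,[0,k])$. Define $a_k',b_k'$ by swapping the two coordinates. Put
$$u=\bigwedge_k a_k\vee\bigvee_k b_k,\qquad u'=\bigwedge_k a'_k\vee\bigvee_k b'_k.$$
The meets $a_0\wedge a_0'$, $b_k\wedge b_l'$, $a_{k+1}\wedge b_k'$ and $a'_{k+1}\wedge b_k$ are all $0$. By infinite distributivity, $u\wedge u'=0$.

Let $m\in J^-$ with $\Diamond u\le m$. We claim that $\Diamond a_k\le m$ for some $k$.

- In $A^\delta$, this follows from Lemma 4 and compactness, since the $a_k$ decrease.
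- In the other case, $m\in A$. If there were no such $k$, countable saturation of the ultraproduct would give $c\in A$ below all $a_k$ with $\Diamond c\not\le m$. This contradicts $c\le u$.

For such $k$ we have $\theta\le\Diamond(a_k\vee b_k)\le m$. Hence $\theta\le\Diamond u$, and symmetrically $\theta\le\Diamond u'$. Therefore
$$\Diamond(\Diamond u\wedge\Diamond u')\ \ge\ \Diamond\theta\ >\ 0\ =\ \Diamond\Box(u\wedge u').$$

### Part 2

Consider, with two diamonds and two boxes,
$$\Diamond(x\wedge\Box'\Diamond' p)\le\Diamond(x\wedge\Box p).\tag{5}$$
Open it with $\Diamond j\not\le m$. Cancel the bound on $m$ and open with $j\not\le\Box m'$. The final bounds are $j\le x$, $j\le\Box'\Diamond'p$ and $p\le m'$. So (5) is anchored, with $\varepsilon(x)=+$ and $\varepsilon(p)=-$.

We use a Löwenheim–Skolem argument, as van Benthem did for the McKinsey axiom. Let $X$ be a nonempty family of infinite subsets of $\omega$, ordered by inclusion. On
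$$C_X=\mathrm{Down}(X)\times\mathcal P(X)\times\mathcal P(\omega)$$
define
$$\begin{aligned}
\Diamond(d,S,y)&=(\varnothing,{\uparrow}d,\varnothing),&
\Diamond'(d,S,y)&=(\varnothing,\{a\in X:a\cap y\ne\varnothing\},\varnothing),\\
\Box(d,S,y)&=(\{a\in X:a\subseteq y\},X,\omega),&
\Box'(d,S,y)&=(\{a\in X:{\downarrow}a\subseteq S\},X,\omega).
\end{aligned}$$
This is a completely distributive perfect LE. Both sorts of its frame are copies of $X\sqcup X\sqcup\omega$. The relations of the frame are first-order definable in $(\omega,X,\in)$, uniformly in $X$.

In $C_X$, inequality (5) says the following, for all $a\in X$ and $y\subseteq\omega$:

> If every member of $X$ contained in $a$ meets $y$, then some member of $X$ is contained in $a\cap y$.

This holds when $X$ consists of all infinite sets, since the hypothesis makes $a\setminus y$ finite. It fails for every countable $X$, since a diagonal construction gives a set $y$ that meets every member of $X$ and contains none.

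Take $X$ to consist of all infinite sets, and choose a countable elementary substructure $(\omega,X_0,\in)$ of $(\omega,X,\in)$. The frames of $C_X$ and $C_{X_0}$ are elementarily equivalent, and only the first validates (5). ∎

## References

- **[BDGM]** N. Bezhanishvili, A. Dmitrieva, J. de Groot, T. Moraschini, *Positive modal logic beyond distributivity*, arXiv:2204.13401.
- **[CCPZ]** W. Conradie, A. Craig, A. Palmigiano, Z. Zhao, *Constructive canonicity for lattice-based fixed point logics*, arXiv:1603.06547.
- **[CGH]** A. Craig, M. Gouveia, M. Haviar, *Canonical extensions of lattices are more than perfect*, arXiv:2001.04182.
- **[CP]** W. Conradie, A. Palmigiano, *Algorithmic correspondence and canonicity for non-distributive logics*, Ann. Pure Appl. Logic 170 (2019); arXiv:1603.08515. Section numbers refer to the 2016 preprint.
- **[CP12]** W. Conradie, A. Palmigiano, *Algorithmic correspondence and canonicity for distributive modal logic*, Ann. Pure Appl. Logic 163 (2012).
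- **[CP20]** W. Conradie, A. Palmigiano, *Constructive canonicity of inductive inequalities*, Log. Methods Comput. Sci. 16 (2020); arXiv:1603.08341.
- **[DP]** L. De Rudder, A. Palmigiano, *Slanted canonicity of analytic inductive inequalities*, arXiv:2003.12355.
- **[FPS]** S. Frittella, A. Palmigiano, L. Santocanale, *Dual characterizations for finite lattices via correspondence theory for monotone modal logic*, arXiv:1408.1843.
- **[GH]** M. Gehrke, J. Harding, *Bounded lattice expansions*, J. Algebra 238 (2001).
- **[GNV]** M. Gehrke, H. Nagahashi, Y. Venema, *A Sahlqvist theorem for distributive modal logic*, Ann. Pure Appl. Logic 131 (2005).
- **[Go]** R. Goldblatt, *Definable operators on stable set lattices*, arXiv:1812.01264.
- **[GW]** B. Ganter, R. Wille, *Formal Concept Analysis: Mathematical Foundations*, Springer, 1999.
- **[H]** J. Harding, *Canonical completions of lattices and ortholattices*, Tatra Mt. Math. Publ. 15 (1998).
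- **[Ha]** C. Hartonas, *Distribution-free modal logics: Sahlqvist–van Benthem correspondence*, arXiv:2503.12523.
- **[N]** J. B. Nation, *An approach to lattice varieties of finite height*, Algebra Universalis 27 (1990).
- **[S]** L. Santocanale, *A duality for finite lattices*, preprint, 2009.
- **[SW]** L. Santocanale, F. Wehrung, *Varieties of lattices with geometric descriptions*, arXiv:1102.2195.
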